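\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\UU}{\mathrm{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fix}[1]{\mathsf{f}(#1)}
\DeclareMathOperator{\Raise}{as}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Wg}{Wg}

\title{Weingarten Calculus for Complex Reflections\\ by Angle Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the two main results of Collins and Matsumoto on Weingarten calculus with virtual isometries: (1)~the formula for all moments of a random complex reflection, and (2)~the convolution formula relating the unitary Weingarten functions in dimensions $n$ and $n-1$. For the first, doubling an angle on the sphere reduces each moment to a single term of a finite binomial expansion, so that neither infinite series nor hypergeometric identities are needed. For the second, we expand $(n-1)^{\kappa}$ over the $\kappa$ cycles of a permutation. This gives the algebraic proof that Collins and Matsumoto asked for.

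\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 60B20; 15B52; 28C10
\end{abstract}

\section{Introduction}

\subsection{Weingarten calculus}

Weingarten calculus expresses the moments of a Haar-distributed matrix $U=(u_{ij})$ in $\UU(n)$ through functions on symmetric groups. For $k\le n$, the \emph{Weingarten function} is
\[
\Wg_{k,n}(\pi)=\E\bigl[u_{11}\cdots u_{kk}\,\overline{u_{1\pi(1)}\cdots u_{k\pi(k)}}\bigr],
\qquad \pi\in S_k .
\]
Let $\kappa(\pi)$ be the number of cycles of $\pi$, and put $\G_{k,n}(\pi)=n^{\kappa(\pi)}$. The standard description of $\Wg_{k,n}$, often taken as its definition, is that it is the class function inverse to $\G_{k,n}$ in the group algebra $\mathbb{C}[S_k]$ \cite{Collins2003,CollinsSniady2006}:
\begin{equation}\label{eq:inverse}
\G_{k,n}*\Wg_{k,n}=\delta_{e_k},\qquad k\le n .
\end{equation}
Here $*$ is convolution and $e_k$ is the identity permutation. We need no other fact about the Haar measure, and we need this one only in Section~\ref{sec:recursive}.

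\subsection{Virtual isometries and earlier work}

A Haar-distributed unitary matrix can be built one dimension at a time. The step from $n-1$ to $n$ is multiplication by the complex reflection $R$ that sends the last basis vector to a uniform point $X=(x_1,\dots,x_n)^{\mathtt T}$ of the unit sphere. This construction appears in \cite{BHNY} and underlies the virtual isometries of Bourgade, Najnudel, and Nikeghbali \cite{BNN}.

Collins and Matsumoto \cite{CM} drew two main results from it. The first \cite[Theorem~2.4]{CM} is a product formula for every mixed moment of the entries of $P=I_n-R$. Their proof expands possibly negative powers of $1-x_n$ and $1-\overline{x_n}$ in two infinite series, integrates term by term, and sums the result with Gauss's theorem for ${}_2F_1(1)$. The entry $p_{nn}=1-x_n$ had been treated in the same way by Bourgade, Hughes, Nikeghbali, and Yor \cite[Lemma~2.3]{BHNY}. The second result \cite[Theorem~3.3]{CM} is the identity
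\[
\Wg_{k,n}=\Raise_{k,n}*\Wg_{k,n-1},\qquad k<n,
\]
where $\Raise_{k,n}$ is an explicit class function. It is derived there from the decomposition of the Haar measure, the Weingarten formula on $\UU(n-1)$, and moments on the sphere; an algebraic proof is requested in \cite[Remark~3.8]{CM}. We know of no other proofs of these two theorems in the literature.

\subsection{Main results}

Our aim is to prove both theorems, in their full generality, by shorter and more elementary arguments.

The first is Theorem~\ref{thm:moments}. A monomial in the entries of $P$ and their conjugates is a homogeneous function of the chord $\bm e_n-X$. We therefore integrate over the direction of this chord, which amounts to doubling an angle. The denominators $1-x_n$ disappear, a positive power of $x_n+\overline{x_n}$ appears, and at most one term of that power survives integration. The change of variables itself is classical. It is the change of scattering angle in kinetic theory (see \cite{Villani} or \cite[Lemma~A.0.1]{Fougeres}), and angle doubling is also a tool of directional statistics \cite{Kent}. Our contribution is its application to these moments. The closest earlier work is \cite[Section~3.2]{BHNY}, where the single entry $p_{nn}$ is factored in law; see Remark~\ref{rem:law}.

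The second is Theorem~\ref{thm:recursive}. We write $\Raise_{k,n}$ as an alternating sum over subsets and compute $\Raise_{k,n}*\G_{k,n}$ one cycle at a time. The same computation gives the variant for $k=n$ in \cite[Theorem~3.10]{CM} and extends it to $k\le n$.

Sections~\ref{sec:moments} and~\ref{sec:recursive} treat the two theorems and are independent of each other. No result of \cite{CM} is assumed.

We close the introduction with notation. We write $[k]=\{1,\dots,k\}$ and $n^{\uparrow a}=n(n+1)\cdots(n+a-1)$, with $n^{\uparrow0}=1$. The standard basis of $\mathbb{C}^n$ is $\bm e_1,\dots,\bm e_n$. For a sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ of nonnegative integers and $\bm v\in\mathbb{C}^n$, we put $|\gamma|=\sum_k\gamma_k$ and $\bm v^\gamma=\prod_k v_k^{\gamma_k}$.

\section{Moments of a random complex reflection}\label{sec:moments}

\subsection{The reflection and the uniform measure on the sphere}

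Let $n\ge1$, and let $X$ be uniformly distributed on the unit sphere of $\mathbb{C}^n$. Almost surely $X\neq\bm e_n$, and then there is a unique unitary matrix $R$ such that $R\bm e_n=X$ and $P=(p_{ij})=I_n-R$ has rank one. It is given by
\begin{equation}\label{eq:P}
p_{ij}=\frac{v_i\overline{v_j}}{\overline{v_n}},\qquad\text{where } \bm v=\bm e_n-X .
\end{equation}
Indeed, a normal matrix of rank one with $P\bm e_n=\bm v$ must be $\bm v\bm v^*/\overline{v_n}$, and the corresponding $R$ is unitary because $\|\bm v\|^2=v_n+\overline{v_n}$. In particular, $|p_{ij}|\le2$.

We shall use the classical integral
\begin{equation}\label{eq:sphere}
\E\bigl[|X^\gamma|^2\bigr]=\frac{(n-1)!\,\gamma_1!\cdots\gamma_n!}{(n-1+|\gamma|)!},
\end{equation}
see \cite[Proposition~1.4.9]{Rudin}. To recall its proof, write a standard complex Gaussian vector as $Y=\|Y\|X$, with independent factors. The $|y_k|^2$ are independent exponential variables of mean one, so $\E[|Y^\gamma|^2]=\prod_k\gamma_k!$ and $\E[\|Y\|^{2|\gamma|}]=n^{\uparrow|\gamma|}$. Their quotient is \eqref{eq:sphere}.

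The change of variables is the following.

\begin{Lemma}[angle doubling]\label{lem:doubling}
For every bounded measurable function $f$ on the unit sphere of $\mathbb{C}^n$,
\[
\E[f(X)]=\E\bigl[(x_n+\overline{x_n})^{2n-2}\,f\bigl(\bm e_n-(x_n+\overline{x_n})X\bigr)\bigr].
\]
\end{Lemma}

\begin{proof}
Let $W$ be a uniform unit vector in the real hyperplane $\{\operatorname{Re}w_n=0\}$, and put $X_\theta=\cos\theta\,\bm e_n+\sin\theta\,W$. Spherical coordinates in $\mathbb{R}^{2n}$ give, with a constant $c$ independent of $f$,
\begin{equation}\label{eq:coordinates}
\E[f(X)]=c\int_0^{2\pi}\E[f(X_\theta)]\,\sin^{2n-2}\theta\,d\theta .
\end{equation}
(The usual range $[0,\pi]$ is counted twice, since $W$ and $-W$ have the same law.) At the point $X_\theta$ we have $x_n+\overline{x_n}=2\cos\theta$, and
\[
\bm e_n-2\cos\theta\,X_\theta=X_{2\theta+\pi},\qquad
(2\cos\theta)^{2n-2}\sin^{2n-2}\theta=\sin^{2n-2}(2\theta+\pi).
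\]
Hence the right-hand side of the lemma is the integral \eqref{eq:coordinates} with $\theta$ replaced by $2\theta+\pi$ in the integrand. This substitution does not change the mean of a $2\pi$-periodic function.
\end{proof}

\subsection{The moment formula}

We can now state the first theorem.

\begin{Theorem}[{\cite[Theorem~2.4]{CM}}]\label{thm:moments}
Let $m,l\ge0$, and let $i_h,j_h$ $(1\le h\le m)$ and $i'_h,j'_h$ $(1\le h\le l)$ belong to $[n]$. Denote by $\alpha_k$ and $\beta_k$ the number of occurrences of $k$ in the lists
\[
(i_1,\dots,i_m,j'_1,\dots,j'_l)\qquad\text{and}\qquad(j_1,\dots,j_m,i'_1,\dots,i'_l),
\]
respectively. Then
\[
\E\bigl[p_{i_1j_1}\cdots p_{i_mj_m}\,\overline{p_{i'_1j'_1}\cdots p_{i'_lj'_l}}\bigr]=
\begin{cases}
\alpha_1!\cdots\alpha_{n-1}!\,\dfrac{n^{\uparrow\alpha_n}}{n^{\uparrow m}\,n^{\uparrow l}}&\text{if }\alpha=\beta,\\[2mm]
0&\text{otherwise}.
\end{cases}
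\]
\end{Theorem}

The proof occupies the next subsection. A small case already shows the whole argument.

\begin{Example}
Let $n=2$. Lemma~\ref{lem:doubling}, invariance under the phase of $x_2$, and \eqref{eq:sphere} give, in this order,
\[
\E\bigl[|p_{11}|^2\bigr]=\E\biggl[\frac{|x_1|^4}{|1-x_2|^2}\biggr]
=\E\biggl[(x_2+\overline{x_2})^4\,\frac{|x_1|^4}{|x_2|^2}\biggr]
=\binom42\,\E\bigl[|x_1|^4|x_2|^2\bigr]=\frac12 .
\]
\end{Example}

\subsection{Proof of the moment formula}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By \eqref{eq:P}, the monomial to be integrated is $F(\bm e_n-X)$, where
\[
F(\bm v)=\frac{\bm v^\alpha\,\overline{\bm v}^{\,\beta}}{v_n^{\,l}\;\overline{v_n}^{\,m}},\qquad|\alpha|=|\beta|=m+l .
\]
It is bounded by $2^{m+l}$, and $F(t\bm v)=t^{m+l}F(\bm v)$ for real $t\neq0$. Put $N=2n-2+m+l$. Lemma~\ref{lem:doubling} and the binomial theorem yield
\[
\E[F(\bm e_n-X)]=\E\bigl[(x_n+\overline{x_n})^NF(X)\bigr]
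=\sum_{r=0}^N\binom Nr\,\E\bigl[X^\alpha\,\overline{X}^{\,\beta}\,x_n^{\,r-l}\,\overline{x_n}^{\,N-r-m}\bigr].
\]
Each integrand in the sum has modulus at most $|x_n|^{2n-2}\le1$.

The law of $X$ is unchanged when one coordinate is multiplied by a phase. Thus a nonzero term requires $\alpha_k=\beta_k$ for all $k<n$, which forces $\alpha=\beta$ because $|\alpha|=|\beta|$. The phase of $x_n$ then forces $r-l=N-r-m$, that is, $r=n-1+l$. For this one term, \eqref{eq:sphere} gives
\[
\binom{N}{n-1+l}\,\E\bigl[|X^\alpha x_n^{n-1}|^2\bigr]
=\frac{N!}{(n-1+m)!\,(n-1+l)!}\cdot\frac{(n-1)!\,\alpha_1!\cdots\alpha_{n-1}!\,(n-1+\alpha_n)!}{N!}.
\]
Since $(n-1+a)!=(n-1)!\,n^{\uparrow a}$, this is the stated value.
\end{proof}

\begin{Remark}\label{rem:law}
Lemma~\ref{lem:doubling} also explains why the answer is a product. With $\zeta=-x_n/\overline{x_n}$, it shows that, for bounded measurable $h$,
\[
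\E[h(P)]=\E\bigl[|1-\zeta|^{2n-2}\,|x_n|^{2n-2}\,h\bigl((1-\zeta)XX^*\bigr)\bigr].
\]
Multiplying $X$ by a phase fixes $XX^*$ and rotates $\zeta$, so $\zeta$ is uniform on the circle and independent of $XX^*$. The weight is a function of $\zeta$ times a function of $XX^*$. Therefore the nontrivial eigenvalue of $R$ is independent of its eigenline. Taking the $(n,n)$ entry recovers the factorization of $p_{nn}$ found in \cite[Section~3.2]{BHNY} by comparing Mellin--Fourier transforms.
\end{Remark}

\section{An algebraic proof of the recursive formula}\label{sec:recursive}

\subsection{The recursion in the dimension}

Convolution in $\mathbb{C}[S_k]$ is given by $(f*g)(\pi)=\sum_{\sigma}f(\sigma)g(\sigma^{-1}\pi)$. Class functions are central for this product.

\begin{Definition}[{\cite[Definition~3.1]{CM}}]
For positive integers $k$ and $n$, the \emph{ascension function} is
\[
\Raise_{k,n}(\sigma)=\sum_{t=0}^{\fix\sigma}\binom{\fix\sigma}{t}\frac{(-1)^{k-t}}{n^{\uparrow(k-t)}},\qquad\sigma\in S_k,
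\]
where $\fix\sigma$ counts the fixed points of $\sigma$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~3.3]{CM}}]\label{thm:recursive}
If $1\le k<n$, then $\Wg_{k,n}=\Raise_{k,n}*\Wg_{k,n-1}$.
\end{Theorem}

For $A\subset[k]$, let $S_A$ be the group of permutations fixing every point outside $A$, and let $\bm 1_{S_A}$ be its indicator function. Let $\kappa_A(\pi)$ be the number of cycles of $\pi$ disjoint from $A$. The proof rests on a standard count.

\begin{Lemma}\label{lem:coset}
For $\pi\in S_k$ and $A\subset[k]$, we have $(\bm 1_{S_A}*\G_{k,n})(\pi)=n^{\uparrow|A|}\,n^{\kappa_A(\pi)}$.
\end{Lemma}

\begin{proof}
The left-hand side is $\sum_{\sigma\in S_A}n^{\kappa(\sigma\pi)}$. Let $\pi_A$ be the permutation of $A$ obtained by erasing all other points from the cycles of $\pi$. For $\sigma\in S_A$, the permutations $\sigma\pi$ and $\pi$ have the same cycles disjoint from $A$, and $(\sigma\pi)_A=\sigma\pi_A$. As $\sigma$ varies, $\sigma\pi_A$ runs through all permutations of $A$. The sum is therefore $n^{\kappa_A(\pi)}\sum_{\rho\in S_{|A|}}n^{\kappa(\rho)}$. The last sum is $n^{\uparrow|A|}$: when $\rho$ is built point by point, the $(j+1)$-st point either starts a cycle, with weight $n$, or is inserted after one of $j$ earlier points.
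\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursive}]
A permutation $\sigma$ lies in $S_A$ for exactly $\binom{\fix\sigma}{t}$ sets $A$ of size $k-t$. Hence
\[
\Raise_{k,n}=\sum_{A\subset[k]}\frac{(-1)^{|A|}}{n^{\uparrow|A|}}\,\bm 1_{S_A}.
\]
Apply Lemma~\ref{lem:coset}, and choose $A$ through its intersections $B$ with the cycles $C$ of $\pi$:
\begin{equation}\label{eq:cycles}
(\Raise_{k,n}*\G_{k,n})(\pi)=\sum_{A\subset[k]}(-1)^{|A|}n^{\kappa_A(\pi)}
=\prod_{C}\Bigl(n+\sum_{\varnothing\neq B\subset C}(-1)^{|B|}\Bigr)=(n-1)^{\kappa(\pi)}.
\end{equation}
Thus $\Raise_{k,n}*\G_{k,n}=\G_{k,n-1}$. Convolving with $\Wg_{k,n}*\Wg_{k,n-1}$ and using \eqref{eq:inverse} gives the theorem.
\end{proof}

\begin{Remark}
Identity \eqref{eq:cycles} holds for all $k$ and $n$; the hypothesis $k<n$ serves only to invert the two Gram functions. Evaluated in the irreducible representations of $S_k$, it becomes the generating series of Okounkov and Olshanski for complete shifted symmetric functions \cite[Section~12]{OO}. The proof above does not use this.
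\end{Remark}

\subsection{The case of low dimension}

When $k=n$, the function $\G_{k,n-1}$ is not invertible, and the degree has to be lowered together with the dimension. It suffices to keep only the sets $A$ that contain $k$. We regard $S_{k-1}$ as the stabilizer of $k$ in $S_k$, and extend functions on $S_{k-1}$ by zero. Put
\[
b_{k,n}=\sum_{A\ni k}\frac{(-1)^{|A|-1}}{n^{\uparrow|A|}}\,\bm 1_{S_A},
\qquad\text{so that}\qquad
b_{k,n}(\sigma)=\sum_{t=0}^{\mathsf f'(\sigma)}\binom{\mathsf f'(\sigma)}{t}\frac{(-1)^{k-t+1}}{n^{\uparrow(k-t)}},
\]
where $\mathsf f'(\sigma)$ counts the fixed points of $\sigma$ in $[k-1]$. The case $k=n$ of the following statement is \cite[Theorem~3.10]{CM}.

\begin{Theorem}
If $2\le k\le n$ and $\pi\in S_k$, then
\[
\Wg_{k,n}(\pi)=\sum_{\tau\in S_{k-1}}b_{k,n}(\pi\tau)\,\Wg_{k-1,n-1}(\tau).
\]
\end{Theorem}

\begin{proof}
Compute $(b_{k,n}*\G_{k,n})(\pi)$ as in \eqref{eq:cycles}. Each cycle not containing $k$ still contributes $n-1$. The cycle $C$ containing $k$ contributes $\sum_{B\subset C\setminus\{k\}}(-1)^{|B|}$, which is $1$ if $C=\{k\}$ and $0$ otherwise. Since $\G_{k,n}$ is central, we obtain $\G_{k,n}*b_{k,n}=\G_{k-1,n-1}$. Convolving with $\Wg_{k,n}$ on the left and $\Wg_{k-1,n-1}$ on the right gives $b_{k,n}*\Wg_{k-1,n-1}=\Wg_{k,n}$. This is the claim, because $\Wg_{k-1,n-1}(\tau^{-1})=\Wg_{k-1,n-1}(\tau)$.
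\end{proof}

\begin{Example}
We have $b_{2,n}(e_2)=\frac1{n+1}$, $b_{2,n}((1\,2))=-\frac1{n(n+1)}$, and $\Wg_{1,n-1}(e_1)=\frac1{n-1}$. For $n\ge2$, the theorem returns the familiar values
\[
\Wg_{2,n}(e_2)=\frac1{n^2-1},\qquad\Wg_{2,n}((1\,2))=-\frac1{n(n^2-1)}.
\]
\end{Example}

\end{document}
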